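# A short proof of the Rouquier–White formula for the longest cactus generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rouquier and White computed the image, in Lusztig's asymptotic ring, of the longest generator of the cactus group of a finite Coxeter group. Their proof rests on the Mathas–Lusztig theorem, on Lusztig's formula for the image of $T_{w_0}$, and on an axiomatic characterisation of the unitarised half twist. We give a one-page proof that uses none of these, and recover the first two as corollaries. We also correct a sign in the printed statement.

## 1. The theorem

Let $(W,S)$ be a finite Coxeter system with length function $\ell$ and longest element $w_0$. Let $H$ be its Hecke algebra over $A=\mathbf Z[v^{\pm1}]$, with $(T_s-v)(T_s+v^{-1})=0$. The bar involution is given by $\bar v=v^{-1}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$.

The Kazhdan–Lusztig basis consists of the bar-invariant elements $C_w=\sum_{y\le w}p_{y,w}T_y$ with $p_{w,w}=1$ and $p_{y,w}\in v^{-1}\mathbf Z[v^{-1}]$ for $y<w$. Thus $C_s=T_s+v^{-1}$, as in the proof of [RW, Proposition 4.3]. Put
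$$C_xC_y=\sum_z h_{x,y,z}C_z,\qquad a(z)=\max_{x,y}\deg h_{x,y,z},\qquad \mathcal D=\{d\in W:\deg p_{1,d}=-a(d)\}.$$

Let $g_{x,y}^z$ be the coefficient of $v^{a(z)}$ in $h_{x,y,z}$; this is Lusztig's $\gamma_{x,y,z^{-1}}$. The asymptotic ring $J$ has $\mathbf Z$-basis $(t_w)_{w\in W}$, product $t_xt_y=\sum_z g_{x,y}^z t_z$ and unit $1_J=\sum_{d\in\mathcal D}t_d$ [Lu03, 18.3]. Lusztig's map $\psi:H\to A\otimes J$ is the $A$-linear map with
$$\psi(C_x)=\sum_{d\in\mathcal D}\ \sum_{z:\ a(z)=a(d)}h_{x,d,z}\,t_z .$$

Put $T=T_{w_0}$ and $R=\mathbf Q[[v-1]]$. Rouquier and White send the cactus generator $\gamma_S$ to Drinfeld's unitarisation of $T$, which is
$$\tilde w_0=T\,(T^2)^{-1/2}=T\sum_{n\ge0}\binom{-1/2}{n}(T^2-1)^n\ \in\ R\otimes_AH. \tag{1}$$
The series converges because $T^2\equiv1 \pmod{v-1}$. They then set $f(\gamma_S)=\psi(\tilde w_0)$, where $\psi$ is extended by linearity.

**Theorem.** *For every finite Coxeter group $W$,*
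$$f(\gamma_S)=\omega,\qquad\text{where}\quad \omega=\sum_{d\in\mathcal D}(-1)^{\ell(d)}\,t_{w_0d}.$$

This is [RW, Theorem 4.1], with one correction. The exponent is printed there as $\ell(w_0)+a(w_0d)$. It should be $\ell(w_0)+\ell(w_0d)$, which has the parity of $\ell(d)$. Section 5 shows that the printed sign fails in type $A_2$. It also shows that the printed formula holds verbatim once $\psi$ is composed with a sign automorphism of $J$.

## 2. Earlier proofs, and what is new

The proof in [RW] is brief because it quotes the final results of [Lu15]. In full, the shortest earlier route that I know has five stages.

1. On a cell module, $T$ acts as a power of $v$ times an integer matrix of square $1$. Lusztig proves this with characters and Schur elements [Lu15, §1]. Bonnafé has a simpler argument, using a degree bound and a determinant ([Bo06, Proposition 1.4] and [Bo16, Remark 4.3]).
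2. This matrix is a signed permutation $u\mapsto\pm u^*$. This is Mathas's theorem [Ma, Theorem 3.1]. Lusztig proves and extends it using a bilinear form [Lu15, 2.1–2.3].
3. One relates $u^*$ to the structure constants of $J$, proves $\mathcal D^*=w_0\mathcal D$ by counting left cells, and solves for the coefficients of $\psi(T)$ [Lu15, 2.5–2.8].
4. Using that $\psi$ is generically an isomorphism, one shows that the resulting element of $J$ is an involution that implements conjugation by $w_0$ [Lu15, 2.9].
5. One characterises $\tilde w_0$ by three properties, using the cactus relations, a rank-one computation and the centre of $R\otimes_AH$. One then checks these properties for the preimage under $\psi$ of that involution [RW, §§3–4].

Dos Santos and Parkinson [DP] have recently proved the conjecture of [RW] on the other cactus generators. They take the Mathas–Lusztig theorem as an input. A textbook reference for stage 4 is [Bo17, Example 19.3.3]. I cite that book and [Ma] at second hand, following [RW] and [Lu15].

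**What is new** is that stages 2–5 can be omitted. We run Bonnafé's argument on the sum of all left cell modules and keep track of the leading coefficient. That coefficient is the matrix of multiplication by $\omega$ in $J$. The series (1) can be summed in the same representation, and applying the result to $1_J$ gives the theorem.

The proof uses no permutation of $W$, no characters, no semisimplicity and no bilinear form. It does not use that $\psi$ is invertible, or even multiplicative.

The individual devices have precedents. The degree bound in Step 1 below and the determinant argument in Step 2 are Bonnafé's. The same leading coefficient occurs in the proof of [Lu15, Theorem 2.5], where it is used to study the permutation already constructed. The scalar action of $(T^2)^{-1/2}$ on cell modules also appears in [DP, §3.1]. All of these steps are proved here.

## 3. The standard facts used

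The preorders $\le_L$ and $\le_R$ are generated by the relations $z\le_Ly$ and $z\le_Rx$ whenever $h_{x,y,z}\ne0$. Together they generate $\le_{LR}$. The associated equivalence relations are $\sim_L$, $\sim_R$ and $\sim_{LR}$, and their classes are the left, right and two-sided cells.

We use four of the basic properties on which the construction of $J$ rests. They are stated in [Lu03, 14.2]. They hold in our setting by [Lu03, Chapter 15] and the positivity theorem of [EW]. None of them mentions $w_0$.

* **(P1)** $v^{a(x)}p_{1,x}\in\mathbf Z[v^{-1}]$. Its constant term is $0$ if $x\notin\mathcal D$, and is $1$ if $x\in\mathcal D$ (the value $1$ comes from P5 and positivity).
* **(P4)** If $x\le_{LR}y$, then $a(x)\ge a(y)$.
* **(P8)** If $g_{x,y}^z\ne0$, then $z\sim_Rx$ and $z\sim_Ly$.
* **(P9)** If $z\le_Ly$ and $a(z)=a(y)$, then $z\sim_Ly$.

We also use the classical inversion formula and order reversal of Kazhdan and Lusztig ([KL, §3]; [Lu03, 11.4 and 11.7]):
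$$T=\sum_{x\in W}(-1)^{\ell(x)}p_{1,x}\,C_{w_0x}, \tag{2}$$
$$x\le_{LR}y\iff w_0y\le_{LR}w_0x. \tag{3}$$
The earlier route uses all these facts too. The appendix recalls a short proof of (2) and (3).

## 4. Proof of the theorem

In the basis $(C_w)$, left multiplication by $h\in H$ is block triangular, with one diagonal block for each left cell. Let $\rho(h)$ be its block diagonal part. Then $\rho$ is a matrix representation of $H$. We let these matrices act on $A\otimes J$ in the basis $(t_w)$, so that
$$\rho(C_x)\,t_y=\sum_{z\sim_Ly}h_{x,y,z}\,t_z .$$
If $h_{x,d,z}\neq0$, then by (P4) and (P9) the conditions $a(z)=a(d)$ and $z\sim_Ld$ are equivalent. The definition of $\psi$ therefore reads
$$\psi(h)=\rho(h)\,1_J. \tag{4}$$

Put $e(z)=a(z)-a(w_0z)$, and let $\Lambda$ be the diagonal matrix with entries $v^{e(z)}$. By (P4) and (3), $e$ is constant on cells, so $\Lambda$ commutes with every $\rho(h)$. Define
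$$X=\Lambda^{-1}\rho(T).$$

**Step 1. The entries of $X$ lie in $\mathbf Z[v^{-1}]$, and the constant term of $X$ is left multiplication by $\omega$.**

For $z\sim_Ly$, formula (2) gives
$$X_{z,y}=\sum_{x\in W}(-1)^{\ell(x)}\,\bigl(v^{a(w_0z)}p_{1,x}\bigr)\,\bigl(v^{-a(z)}h_{w_0x,y,z}\bigr).$$
In a nonzero term we have $z\le_Rw_0x$, so $a(w_0z)\le a(x)$ by (3) and (P4). Hence both brackets lie in $\mathbf Z[v^{-1}]$, the first by (P1) and the second by the definition of $a$.

The second bracket has constant term $g_{w_0x,y}^z$. If this is nonzero, then $z\sim_Rw_0x$ by (P8), so $a(w_0z)=a(x)$. By (P1), the first bracket then has constant term $1$ if $x\in\mathcal D$, and $0$ otherwise. So the constant term of $X_{z,y}$ is
$$\sum_{d\in\mathcal D}(-1)^{\ell(d)}g_{w_0d,y}^z,$$
which is the coefficient of $t_z$ in $\omega t_y$. For $z\not\sim_Ly$, this coefficient vanishes by (P8), and $X_{z,y}=0$ by definition.

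**Step 2. The matrix $X$ is constant, and $X^2=1$.**

The basis $(C_w)$ is bar-invariant and $\bar T=T^{-1}$. Applying the bar involution to each entry therefore gives
$$\bar X=\Lambda\,\rho(T)^{-1}=X^{-1}.$$

We claim that $\det X=\pm1$. First, $\det\Lambda=1$, because $z\mapsto w_0z$ permutes $W$. Second, $\det\rho(T)$ is the determinant of left multiplication by $T$ on $H$. This is $\pm1$, because $T$ is a product of elements $T_s$, and $T_s$ acts on each pair $T_w,T_{sw}$ with $sw>w$ by the matrix
$$\begin{pmatrix}0&1\\1&v-v^{-1}\end{pmatrix}.$$

By Step 1 and Cramer's rule, $X^{-1}$ has entries in $\mathbf Z[v^{-1}]$. But $X^{-1}=\bar X$ also has entries in $\mathbf Z[v]$. So its entries are integers, and $X=\bar X=X^{-1}$.

**Step 3. Summing the series.**

By Steps 1 and 2, $X$ is left multiplication by $\omega$, and $\rho(T^2)=\Lambda^2$. For $k\in\mathbf Z$ we have
$$\sum_{n\ge0}\binom{-1/2}{n}(v^{2k}-1)^n=v^{-k}$$
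in the domain $R$, since both sides have square $v^{-2k}$ and take the value $1$ at $v=1$. The $R$-linear extension of $\rho$ is $(v-1)$-adically continuous. Applying it to (1) gives $\rho(\tilde w_0)=\rho(T)\Lambda^{-1}=X$. By (4),
$$f(\gamma_S)=\rho(\tilde w_0)\,1_J=\omega\cdot1_J=\omega.\qquad\blacksquare$$

## 5. The sign

**The printed sign fails in type $A_2$.** The following check is independent of Section 4. Here $\mathcal D=\{1,s_1,s_2,w_0\}$, and $a(z)=1$ exactly when $z\ne1,w_0$. At $v=1$ we have $\tilde w_0=w_0$ and $C_w=\sum_{y\le w}y$, so
$$w_0(C_{s_1}+C_{s_2})=2w_0+s_1s_2+s_2s_1=2C_{w_0}-C_{s_1s_2}-C_{s_2s_1}.$$
Thus $t_{w_0s_1}=t_{s_1s_2}$ has coefficient $-1$ in $f(\gamma_S)|_{v=1}$. The printed exponent gives $(-1)^{3+1}=+1$.

The dihedral formula in [RW, Example 4.5] is $f(\gamma_S)=(-1)^mt_1-t_{w_0s_1}-t_{w_0s_2}+t_{w_0}$. It agrees with the theorem as stated here.

**The two formulas differ by an automorphism of $J$.** The ring automorphism of $H$ given by $v\mapsto-v$ and $T_w\mapsto(-1)^{\ell(w)}T_w$ commutes with the bar involution. It therefore sends $C_w$ to $(-1)^{\ell(w)}C_w$. So the exponents in $p_{1,w}$ have the parity of $\ell(w)$, and those in $h_{x,y,z}$ have the parity of $\ell(x)+\ell(y)+\ell(z)$. In particular,
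$$\ell(d)\equiv a(d)\pmod 2\qquad(d\in\mathcal D). \tag{5}$$

If $g_{x,y}^z\ne0$, then $\ell(x)+\ell(y)+\ell(z)\equiv a(z)\pmod2$, and $a(x)=a(y)=a(z)$ by (P8) and (P4). Hence $\theta(t_w)=(-1)^{\ell(w)+a(w)}t_w$ defines a ring automorphism of $J$. The theorem is equivalent to
$$(\theta\circ\psi)(\tilde w_0)=\sum_{d\in\mathcal D}(-1)^{\ell(w_0)+a(w_0d)}\,t_{w_0d},$$
and the right-hand side is the expression printed in [RW].

## 6. Consequences

The two main inputs of the earlier proof now follow from Section 4.

**Corollary.**

(a) (Lusztig) *We have $\psi(T)=\sum_{d\in\mathcal D}(-1)^{a(d)}v^{a(w_0d)-a(d)}\,t_{w_0d}$.*

(b) (Mathas) *There is an involution $y\mapsto y^*$ of $W$, preserving each left cell, such that $\omega t_y=(-1)^{a(w_0y)}t_{y^*}$ and*
$$TC_y\equiv(-1)^{a(w_0y)}v^{e(y)}C_{y^*}\quad\text{modulo}\quad\sum_{z<_Ly}AC_z .$$

*Proof.* (a) By (4), $\psi(T)=\Lambda X1_J=\Lambda\omega$. Now use (5).

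(b) If $t_{w_0d}t_y\ne0$, then $w_0d\sim_{LR}y$ by (P8), so $a(d)=a(w_0y)$. All $g_{x,y}^z$ are nonnegative by [EW]. So, by (5), the block of $X$ on the left cell of $y$ is $(-1)^{a(w_0y)}P$, where $P$ has nonnegative integer entries and $P^2=1$.

The column sums $c_z$ of $P$ are at least $1$, and $P^2=1$ gives $\sum_zc_zP_{z,y}=1$. Hence each column of $P$ has a single nonzero entry, equal to $1$. So $P$ is the matrix of an involution of the cell. Both formulas follow, since $\rho(T)=\Lambda X$. ∎

**Unequal parameters.** Take a positive integer weight function $L$ satisfying Lusztig's properties P1–P15. Let $n_d=\pm1$ be the leading coefficient of $p_{1,d}$. Then $1_J=\sum_dn_dt_d$, and the terms defining $\psi$ acquire the factor $n_d$, so (4) still holds. Formulas (2) and (3) are unchanged.

In Step 1 the constant term $1$ becomes $n_d$. In Step 2 the entry $v-v^{-1}$ becomes $v^{L(s)}-v^{-L(s)}$. Nothing else in Section 4 changes, and we obtain
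$$f(\gamma_S)=\sum_{d\in\mathcal D}(-1)^{\ell(d)}n_d\,t_{w_0d}.$$

## Appendix. The classical formulas (2) and (3)

Both come from the dual basis of [Lu03, 11.5]. Let $\lambda(h)$ be the coefficient of $T_{w_0}$ in $h$ in the standard basis. It is also the coefficient of $C_{w_0}$ in the Kazhdan–Lusztig basis, so $\lambda$ commutes with the bar involution. So does the $A$-algebra automorphism $\dagger$ defined by $T_y^\dagger=(-1)^{\ell(y)}T_{y^{-1}}^{-1}$.

Let $\tau$ be the usual trace, with $\tau(T_xT_y)=\delta_{xy,1}$. Then $\lambda(h)=\tau(hT)$. Since $T=T_{y^{-1}}T_{yw_0}$, we get $\lambda(T_xT_y^\dagger)=(-1)^{\ell(y)}\delta_{xy,w_0}$. It follows that
$$\lambda(C_xC_y^\dagger)=(-1)^{\ell(y)}\delta_{xy,w_0},$$
because both sides are bar-invariant and they agree modulo $v^{-1}\mathbf Z[v^{-1}]$.

Thus the coefficient of $C_{w_0x}$ in $h$ is $(-1)^{\ell(x)}\lambda(hC_{x^{-1}}^\dagger)$. For $h=T$ this equals $(-1)^{\ell(x)}p_{1,x^{-1}}=(-1)^{\ell(x)}p_{1,x}$, which proves (2).

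Next, evaluate $\lambda(C_{w_0y}\,h^\dagger\,C_{x^{-1}}^\dagger)$ in two ways. The coefficient of $C_{w_0x}$ in $C_{w_0y}h^\dagger$ equals, up to sign, the coefficient of $C_{y^{-1}}$ in $hC_{x^{-1}}$. Therefore
$$w_0x\le_Rw_0y\iff y^{-1}\le_Lx^{-1}\iff y\le_Rx.$$
The anti-automorphism $w\mapsto w_0w^{-1}w_0$ preserves $S$, so it exchanges $\le_R$ and $\le_L$. Applying it shows that left multiplication by $w_0$ also reverses $\le_L$. This proves (3).
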